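\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\tn}{\tilde\nu}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title[Complete expansions at the hard edge]{Complete large $N$ expansions at the hard edge for the Laguerre and Jacobi $\beta$ ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Laguerre $\beta$ ensemble with weight $x^ae^{-\beta x/2}$ and $a\in\mathbb Z_{\ge0}$, Forrester and Trinh showed that scaling by $4(N+a/\beta)$ makes the distribution of the smallest eigenvalue converge at rate $O(N^{-2})$. We prove that for all $\beta>0$ and all $a>-1$ there is a complete expansion in even powers of $1/(N+a/\beta)$. It holds in total variation for the joint law of any fixed number of smallest eigenvalues, with or without thinning, and locally for all correlation functions. Every correction is a differential operator applied to the limit. The first is computed explicitly, and the rate $N^{-2}$ is shown to be sharp. The Jacobi ensemble is treated at the same time, uniformly in its second exponent. This extends to all $\beta>0$ the even expansion and the differential relation obtained by Forrester, Rahman and Shen for special $\beta$.
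\end{abstract}
\maketitle

\section{Introduction}

A limit law for random matrices is useful at finite $N$ to the extent that its error is understood. A test case is the Laguerre $\beta$ ensemble, with probability density function (PDF) proportional to
\begin{equation}\label{lag}
\prod_{j=1}^Nx_j^ae^{-\beta x_j/2}\prod_{i<j}(x_j-x_i)^\beta,\qquad 0<x_1<\dots<x_N,
\end{equation}
where $\beta>0$ and $a>-1$. The smallest eigenvalues, multiplied by $4N$, converge jointly in law to the hard edge state \cite{RR09}. Let $E_N(s;\xi)$ be the probability that $(0,s)$ contains no eigenvalue after each has been independently deleted with probability $1-\xi$, and let $E^{\rm hard}(s;\xi)$ be the limit of $E_N(s/4N;\xi)$.

For $\beta=2$ and $\xi=1$ the $1/N$ correction was conjectured in \cite{EGP16} and established in \cite{PS16,Bo16}. Bornemann \cite{Bo16} noticed that a change of scale removes it. Forrester and Trinh \cite{FT19} found the right scale for general $\beta$. With
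\[
\nu=N+a/\beta,
\]
their main theorem states that
\begin{equation}\label{FT}
E_N(s/4\nu;1)=E^{\rm hard}(s;1)+O(N^{-2}),\qquad a\in\mathbb Z_{\ge0},\ s\text{ fixed}.
\end{equation}
They also obtained this rate for the spectral density when $\beta$ is even, and they computed the correction term when $\beta=2$ or $a=1$. The restrictions on the parameters come from integral formulas in which $a$, or $\beta$, is the number of integrations.

Related results for the Jacobi weight $x^a(1-x)^b$ appear in \cite{MMM19,FL20}, and in Winn's two term formula for general $\beta$ and integer $a$ \cite{Wi23}. More recently, Forrester, Rahman and Shen \cite{FRS26a} studied higher terms for the density of the classical Laguerre ensembles, and Liu, Mao and Zhang \cite{LMZ26} proved complete expansions for $\beta=2$ with polynomial potentials. Closest to the present work is \cite{FRS26b}. There, for even $\beta$, the Jacobi correlation functions and gap generating functions are shown to expand in even powers of $1/N'$, where
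\begin{equation}\label{Nprime}
N'=N-\tfrac12+(a+b+1)/\beta .
\end{equation}
For $\beta=1,2,4$ the first correction is identified as a second order differential operator applied to the limit, and such a relation is conjectured for all $\beta>0$. An analogous operator for the Laguerre $\beta$ ensemble is quoted in \cite[Remark 5.3]{FRS26b} from other recent work, which we have not seen. We therefore claim no priority for the shape of the first correction. Relations of this kind at the soft edge are developed in \cite{Bo24}.

Here we remove the restrictions on the parameters and go to all orders. For every $\beta>0$, $a>-1$, $0<\xi\le1$ and $J\ge0$ we prove that, uniformly in $s>0$,
\begin{equation}\label{main}
E_N(s/4\nu;\xi)=E^{\rm hard}(s;\xi)+\sum_{j=1}^J\nu^{-2j}Q_jE^{\rm hard}(s;\xi)+O(\nu^{-2J-2}).
\end{equation}
The $Q_j$ are differential operators with polynomial coefficients, independent of $\xi$, and
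\begin{equation}\label{Q1}
Q_1=-\frac{s^2}{6\beta}\frac{d^2}{ds^2}-\Big(\frac s{48}+\frac{a(a+2-\beta)}{6\beta^2}\Big)s\frac d{ds}.
\end{equation}
This is a special case of our main result, Theorem \ref{T}. That theorem covers the Laguerre and Jacobi ensembles together, and applies to joint laws in total variation and to all correlation functions.

The proof compares neighbouring ensembles. Section \ref{S2} gives smoothness bounds uniform in $N$, starting from a loop equation in the manner of \cite{Jo98}. Section \ref{S3} joins two neighbouring ensembles by a path of measures obeying exact linear differential equations. The path uses the Dirichlet spectral weights of \cite{DE02,KN04}. It is a finite $N$ form of rank one spiking, for which linear equations are known in the edge limits \cite{BV13,RR17}. In Section \ref{S4} the equations are expanded and the steps are summed. Odd powers are absent because the equations are reversible, as in Gragg's theorem on symmetric difference schemes \cite{Gr65}. Section \ref{S5} deduces \eqref{main}, the sharpness of the rate, and the results for the Jacobi ensemble in the variable \eqref{Nprime}.

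\section{Background theory}\label{S2}

\subsection{The ensembles and their statistics}
Put $\kappa=\beta/2$ and fix $b_0>-1$. For $b\ge b_0$ let $\mathrm J(N,b)$ be the Jacobi $\beta$ ensemble, with PDF
\[
\frac1{S_N(b)}\prod_{j=1}^Nx_j^a(1-x_j)^b\prod_{i<j}(x_j-x_i)^\beta,\qquad 0<x_1<\dots<x_N<1 .
\]
Selberg's integral \cite[Ch.~4]{Fo10} gives
\begin{equation}\label{sel}
S_N(b)=\prod_{j=0}^{N-1}\frac{\Gamma(a+1+j\kappa)\Gamma(b+1+j\kappa)\Gamma((j+1)\kappa)}{\Gamma(a+b+2+(N+j-1)\kappa)\Gamma(\kappa)} .
\end{equation}
Throughout, $N\ge N_0$ with $N_0$ large. Constants $c,C>0$ never depend on $N$ or $b$. We use the parameters and scaled eigenvalues
\[
\hat b=\frac{b+1}\kappa-1,\qquad \tn=\nu+\hat b,\qquad \epsilon=\frac1{4\nu\tn},\qquad X_j=-\epsilon^{-1}\log(1-x_j).
\]
With $X_0=0$, the gaps $g_j=X_j-X_{j-1}$ have PDF proportional to
\begin{equation}\label{gap}
e^{-\sum_j\eta_jg_j}\prod_{j=1}^N\mathsf e(X_j)^a\prod_{1\le i<j\le N}\mathsf e(X_j-X_i)^\beta,\qquad \mathsf e(d)=\frac{1-e^{-\epsilon d}}\epsilon,
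\end{equation}
where $\eta_j=\epsilon(N-j+1)(b+1+\kappa(N-j))$. Since $j(N-j+1)\ge N$ and $b\ge b_0$, we have
\begin{equation}\label{eta}
cj^{-2}\le\eta_j\le C .
\end{equation}
As $b\to\infty$ with $N$ fixed, \eqref{gap} converges to the Laguerre ensemble \eqref{lag} in the variables $X_j=4\nu x_j$. We refer to this as the case $b=\tn=\infty$.

Fix $m\ge1$ and $\xi\in[0,1]$. For a function $f$ on the chamber $0<s_1<\dots<s_m$ put
\[
F_f=\sum_{i_1<\dots<i_m}(1-\xi)^{i_m-m}f(X_{i_1},\dots,X_{i_m}),
\]
with $0^0=1$, and define the measure $p=p(\nu,\tn)$ by $\langle p,f\rangle=\E F_f$. For $\xi=1$ this is the joint law of the $m$ smallest eigenvalues. For $\xi>0$, $\xi^mp$ is the law of the $m$ smallest eigenvalues that survive thinning. For $\xi=0$, $p$ is the $m$-point correlation measure.

On the chamber we use the coordinates $y_l=\log(s_l-s_{l-1})$, with $s_0=0$, and we identify a measure with its density in $y\in\mathbb R^m$. Let $\cS$ be the Fr\'echet space given by the norms
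\[
\|p\|_r=\sum_{|\alpha|\le r}\int\omega_r(s_m)\,|\partial_y^\alpha p|\,dy\quad(r\ge1),\qquad
\omega_r(s)=\begin{cases}(1+s)^r,&\xi>0,\\ e^{-s/r},&\xi=0.\end{cases}
\]
For $\xi>0$ each norm dominates total variation. For every $\xi$, Sobolev embedding shows that these norms control all derivatives of the density on compact subsets of the chamber.

For a function $v$ with $v(0)=0$ let
\begin{equation}\label{ell}
\ell_v=\sum_{l=1}^mv(s_l)\frac\partial{\partial s_l}=\sum_{l=1}^m\frac{v(s_l)-v(s_{l-1})}{s_l-s_{l-1}}\frac\partial{\partial y_l},
\end{equation}
and write $\ell_n$ when $v(s)=s^{n+1}$, $n\ge0$. Let $\cU$ be the algebra of noncommutative polynomials in $\ell_0,\ell_1,\dots$. The coefficients of $\ell_n$ in the second form of \eqref{ell}, and all their $y$-derivatives, are $O((1+s_m)^n)$. Hence the transpose $P^*$ of any $P\in\cU$ is continuous on $\cS$. The dilation $f(s)\mapsto f(\theta s)$ is $\theta^{\ell_0}$. It is a translation in $y$, so its transpose can be Taylor expanded about $\theta=1$, uniformly on bounded subsets of $\cS$.

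\subsection{Bounds uniform in $N$}

\begin{lemma}\label{L1}
Each moment of $Z=\sum_j(1+X_j)^{-2/3}$ is bounded uniformly in $N$ and $b_0\le b<\infty$.
\end{lemma}

\begin{proof}
For $R\ge1$ put $z=\epsilon R$, $T=\sum_i(x_i+z)^{-1}$ and
\[
v(x)=\frac{x(1-x)}{x+z}=1+z-x-\frac{z(1+z)}{x+z}.
\]
Integration by parts along $\sum_iv(x_i)\partial_{x_i}$ gives, since $0\le v\le1$,
\[
\E[T^nV]=n\,\E\Big[T^{n-1}\sum_i\frac{v(x_i)}{(x_i+z)^2}\Big]\le\frac nz\,\E T^n,
\]
where
\[
V=z(1+z)\Big(\kappa T^2+(1-\kappa)\sum_i(x_i+z)^{-2}\Big)+\big(a(1+z)+bz\big)T-N(\kappa\tn+a/2).
\]
Using $z\sum_i(x_i+z)^{-2}\le T$ and $b>-1$ we get $V\ge(1+z)(\kappa zT^2-CT)-C/\epsilon$. Therefore $\Theta=\epsilon R^{1/2}T$ satisfies
\[
\kappa\,\E\Theta^{n+2}\le C\,\E\Theta^{n+1}+(C+n)\E\Theta^n .
\]
By H\"older's inequality the moments of $\Theta$ are bounded, uniformly in $R$ as well. As $x_i\le\epsilon X_i$, we have $\sum_i(X_i+R)^{-1}\le R^{-1/2}\Theta$. Now write
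\[
Z=c\int_1^\infty(R-1)^{-2/3}\sum_i(X_i+R)^{-1}\,dR
\]
and apply Minkowski's inequality.
\end{proof}

\begin{proposition}\label{P2}
The measures $p(\nu,\tn)$, for $N\ge N_0$ and $b_0\le b<\infty$, form a bounded subset of $\cS$.
\end{proposition}

\begin{proof}
Fix indices $0=i_0<i_1<\dots<i_m=k$. For $i_{l-1}<j\le i_l$ write $g_j=e^{y_l}\theta_j$, where the $\theta_j$ in each block sum to one. Leave the gaps with $j>k$ unchanged. Let $e^\Phi$ be the PDF \eqref{gap} in these variables, including the Jacobian $\prod_le^{(i_l-i_{l-1})y_l}$.

Each distance $d=X_j-X_i$, $0\le i<j$, has the form $d_0+\sum_lc_le^{y_l}$, with $d_0,c_l\ge0$ independent of $y$. The derivatives of positive order of $\log\mathsf e(d)$ with respect to $\log d$ are bounded uniformly in $\epsilon$. So every $y$-derivative of positive order of $\log\mathsf e(d)$ is $O((d-d_0)/d)$. This ratio vanishes if $i\ge k$, is at most $1$ if $j\le k$, and is at most $X_k/X_j$ if $i<k<j$. Also
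\begin{equation}\label{kZ}
k+\sum_{j>k}X_k/X_j\le(1+X_k)^{2/3}Z .
\end{equation}
Hence the products in \eqref{gap} and the Jacobian contribute $O(k(1+X_k)^{2/3}Z)$ to each derivative of $\Phi$. The exponential contributes $O(X_k)$ by \eqref{eta}. Differentiating $e^\Phi$, integrating out the other variables and summing over the indices gives
\begin{equation}\label{pr}
\|p\|_r\le C\sum_{k\ge m}k^{m-1}(1-\xi)^{k-m}\,\E\big[\omega_r(X_k)(1+X_k)^{2r}(1+Z)^{2r}\big].
\end{equation}

If $\xi=0$, use $k\le(1+X_k)Z$ and the decay of $\omega_r$ to bound \eqref{pr} by $C\,\E(1+Z)^{2r+m}$. Lemma \ref{L1} then applies.

If $\xi>0$, it suffices to bound the moments of $X_k$ polynomially in $k$. Take a single block, so that $y=\log X_k$. By \eqref{eta},
\[
\partial_y\Phi\le-ck^{-2}X_k+Ck(1+X_k)^{2/3}Z .
\]
The identity $\E[X_k^n(n+\partial_y\Phi)]=0$ and \eqref{kZ} then give $\E X_k^{n+1}\le C_nk^3\,\E[(1+X_k)^{n+2/3}Z]$. By H\"older's inequality and Lemma \ref{L1}, $\|X_k\|_{L^{n+1}}\le C_nk^9$.
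\end{proof}

\section{An exact interpolation between neighbouring ensembles}\label{S3}

\subsection{Dirichlet weights}
Let $b<\infty$. There are two ways to lower one of $\nu,\tn$ by one while fixing the other. We treat them together, using the following notation.
\[
\begin{array}{c|cccc}
&\text{neighbour of }\mathrm J(N,b)&c_0&\mu&\lambda\\ \hline
\text{(I)}&\mathrm J(N-1,b+\kappa)&0&\nu-\frac12&\tn\\
\text{(II)}&\mathrm J(N,b-\kappa)&b+1-\kappa&\tn-\frac12&\nu
\end{array}
\]
In case (II) we assume $b-\kappa\ge b_0$, so that $c_0>0$. Put
\[
n=N\kappa+c_0,\qquad A=n+a+1-\kappa,\qquad B=b+1+(N-1)\kappa-c_0,\qquad\gamma=(a-\kappa)/2 .
\]
In both cases
\begin{equation}\label{par}
n=\kappa\mu-\gamma,\qquad A-1=\kappa\mu+\gamma,\qquad B=\kappa\lambda-a/2 .
\end{equation}

Let $x$ have law $\mathrm J(N,b)$ and set $x_0=1$. Let $(w_0,\dots,w_N)$ be an independent Dirichlet vector with parameters $c_0$ and $c_1=\dots=c_N=\kappa$. In case (I) this means $w_0=0$. With $\E_w$ denoting the average over $w$ alone, define for $0<t\le1$
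\[
\bar x=\sum_{i=0}^Nw_ix_i,\qquad G_t(\bar x)=\frac{t^A}{(1-(1-t)\bar x)^{A+B}},\qquad
\phi=\E_wG_t,\qquad\phi_i=t^{-1}\E_w[w_iG_t].
\]
Note that $\phi=1$ at $t=1$.

\begin{proposition}\label{P3}
Let $F(x)$ be smooth on the ordered region, and bounded together with its first derivatives. Then
\begin{equation}\label{e1}
\frac d{dt}\E[\phi F]=-\E\sum_{i=1}^N\phi_i\,x_i(1-x_i)\partial_{x_i}F .
\end{equation}
Moreover, for each fixed $x$ and $1\le i\le N$, with $\mathcal H=nt+(1-t)(A-1-t\partial_t)$,
\begin{equation}\label{e2}
\big[(1-(1-t)x_i)\mathcal H-(A+B-n)t(1-t)x_i\big]\phi_i=\kappa\phi .
\end{equation}
\end{proposition}

\begin{proof}
Write $G=G_t$ and $G'=\partial G/\partial\bar x$. Let $\simeq$ denote equality after applying $\E_w$. Integration by parts along $w_iw_j(\partial_{w_i}-\partial_{w_j})$ gives
\begin{equation}\label{dir}
w_iw_j(x_i-x_j)G'\simeq(c_jw_i-c_iw_j)G,\qquad0\le i,j\le N .
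\end{equation}
Summing over $j$ shows that $w_i(x_i-\bar x)G'\simeq(nw_i-\kappa)G$ for $i\ge1$. Direct differentiation gives
\[
\bar xG'=t^{-1}(1-t)(A-t\partial_t)G,\qquad G'=(1-t)\big((A+B)G+\bar xG'\big).
\]
Thus $\E_w[w_i\bar xG']=(1-t)(A-1-t\partial_t)\phi_i$, and substitution yields \eqref{e2}.

For \eqref{e1} we integrate by parts in $x$. There are no boundary terms, since $\beta>0$ and $a,b>-1$. Put $\pi_i=x_i(1-x_i)$. With all sums over indices $\ge1$, we obtain $\E[G\sum_iw_i\pi_i\partial_{x_i}F]=-\E[FL]$, where
\[
L=\sum_iw_i^2\pi_iG'+\sum_iw_i\big((a+1)(1-x_i)-(b+1)x_i\big)G+2\kappa\sum_{i<j}\frac{w_i\pi_i-w_j\pi_j}{x_i-x_j}G .
\]
In the last sum use
\[
2\,\frac{w_i\pi_i-w_j\pi_j}{x_i-x_j}=\frac{w_i-w_j}{x_i-x_j}(x_i+x_j-2x_ix_j)+w_i(1-2x_i)+w_j(1-2x_j).
\]
By \eqref{dir}, $\kappa(w_i-w_j)G/(x_i-x_j)\simeq w_iw_jG'$. Since $\bar x(1-\bar x)=\sum_{i,j\ge0}w_iw_jx_i(1-x_j)$, it follows that
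\[
L\simeq\Big(\bar x(1-\bar x)-\sum_iw_0w_i(1-x_i)\Big)G'+\big((A-c_0)(1-\bar x)-(B+c_0)(\bar x-w_0)\big)G .
\]
Again by \eqref{dir}, $w_0w_i(1-x_i)G'\simeq(\kappa w_0-c_0w_i)G$. Hence
\[
L\simeq\bar x(1-\bar x)G'+\big(A(1-\bar x)-B\bar x\big)G+(B-N\kappa)w_0G .
\]
The last term vanishes, because $w_0=0$ in case (I) and $B=N\kappa$ in case (II). The remaining terms equal $t\partial_tG$, which proves \eqref{e1}.
\end{proof}

Taking $F=1$ shows that weighting the law of $(x,w)$ by $G_t$ gives a probability measure. At $t=1$ the law of $x$ is $\mathrm J(N,b)$. We next identify the other end of the path.

\begin{proposition}\label{P4}
Under the weighted measure, as $t\to0$, we have $\bar x\to1$ in probability, and $x$ converges in law to the neighbouring ensemble. In case (I) the latter is supplemented by the point $x_N=1$.
\end{proposition}

\begin{proof}
In case (II) substitute $w_i=tv_i/(1-x_i)$ for $1\le i\le N$. Then $1-\bar x=t\sum_iv_i$ and $G_t=t^{-B}(1+(1-t)\sum_iv_i)^{-A-B}$. The powers of $t$ cancel, and $w_0\to1$. So the PDF of $(x,v)$ converges pointwise to a multiple of the PDF of $\mathrm J(N,b-\kappa)$ times
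\[
\prod_iv_i^{\kappa-1}\Big(1+\sum_iv_i\Big)^{-A-B}.
\]

In case (I) make the same substitution for $i<N$, and put $x_N=1-tv_N$. Now $1-\bar x=t(\sum_{i<N}v_i+w_Nv_N)$ and $w_N\to1$. The pointwise limit is a multiple of the PDF of $\mathrm J(N-1,b+\kappa)$ times
\[
v_N^b\prod_{i<N}v_i^{\kappa-1}\Big(1+\sum_iv_i\Big)^{-A-B}.
\]

The total masses of these two limits are, respectively,
\[
\frac{S_N(b-\kappa)}{S_N(b)}\frac{\Gamma(n)\Gamma(A)}{\Gamma(c_0)\Gamma(A+B)},\qquad
\frac{S_{N-1}(b+\kappa)}{S_N(b)}\frac{\Gamma(N\kappa)\Gamma(b+1)\Gamma(A)}{\Gamma(\kappa)\Gamma(A+B)} .
\]
Both equal $1$ by \eqref{sel}. Scheff\'e's lemma gives convergence in law of $(x,v)$, and the claims follow.
\end{proof}

\subsection{Hard edge scaling}
Put $h=1/\mu$ and $\delta=1/\lambda$. In both cases $h$ and $\delta$ are $O(1/N)$. Introduce
\[
Y_i=-4\mu\lambda\log(1-x_i),\qquad\psi_i=(1-x_i)^{1/2}\phi_i .
\]
The scaled eigenvalues of $\mathrm J(N,b)$ are $(1+h/2)Y_i$, and those of its neighbour are $(1-h/2)Y_i$. Define the functions of $t$ and $Y$
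\[
\chi=te^{h\delta Y/8}+(1-t)e^{-h\delta Y/8},\qquad
\sigma=\frac8{h\delta}\sinh\frac{h\delta Y}8,\qquad
q=\Big(1+\frac{a+2-\beta}\beta\,\delta\Big)\frac{t(1-t)\sigma}{4\chi}.
\]
A subscript $i$ will denote evaluation at $Y_i$. By \eqref{par}, equations \eqref{e1} and \eqref{e2} become
\begin{gather}
\frac d{dt}\E[\phi F]=-\E\sum_i\psi_i\sigma_i\partial_{Y_i}F,\label{f1}\\
\frac h\kappa t(1-t)\partial_t\psi_i=\Big(1+\frac h\kappa\gamma(1-2t)-h^2q_i\Big)\psi_i-\frac{h\phi}{\chi_i}.\label{f2}
\end{gather}
These have the same form in cases (I) and (II).

\section{The large $N$ expansion for general $\beta$}\label{S4}

\subsection{Formal series}
We first solve the system adjoint to \eqref{f1}, \eqref{f2} in powers of $h$. Let
\[
\cT=1+\frac h\kappa\big((\gamma+1)(1-2t)+t(1-t)\partial_t\big)-h^2q .
\]
Consider finite sums of symbols $v\otimes P$, where $v$ is a function of $Y$ vanishing at $0$ and $P\in\cU$. Functions of $Y$ act by multiplying $v$, and we set $[v\otimes P]=\ell_vP$, extended linearly. We seek $\Lambda=\sum_jh^j\Lambda_j$, with values in $\cU$, and $M=\sum_jh^jM_j$, with values in $Y\mathbb R[Y]\otimes\cU$, such that
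\begin{equation}\label{adj}
\cT M=\sigma\otimes\Lambda,\qquad\partial_t\Lambda=h[M/\chi],\qquad\Lambda(1)=1 .
\end{equation}
The first equation determines $M_j$ from $\Lambda_0,\dots,\Lambda_j$. The second then determines $\Lambda_{j+1}$. So there is a unique formal solution, and its coefficients are polynomials in $t$ and $\delta$.

Give the word $P=\ell_{n_1}\cdots\ell_{n_k}$ the weight $\sum_i(n_i+1)$, and give $Y^n\otimes P$ this weight plus $n$. In each of $\sigma/Y$, $1/\chi$ and $h^2q$, the coefficient of $h^j$ has degree at most $j$ in $Y$. By induction, $\Lambda_j$ has weight at most $j$ and $M_j$ has weight at most $j+1$.

Define
\begin{equation}\label{defA}
\cA(h,\delta)=(1-h/2)^{-\ell_0}\,\Lambda(0)\,(1+h/2)^{\ell_0}
\end{equation}
and
\begin{equation}\label{D1}
D_1=\frac{a(a+2-\beta)-\beta}{6\beta^2}\,\ell_0-\frac1{6\beta}\,\ell_0^2+\frac1{48}\,\ell_1 .
\end{equation}

\begin{lemma}\label{L5}
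As formal series in $h$,
\[
\cA(h,\delta)=1+O(h^2),\qquad\cA(-h,\delta)=\cA(h,\delta)^{-1},\qquad\cA(h,0)=1-2h^3D_1+O(h^4).
\]
\end{lemma}

\begin{proof}
From \eqref{adj}, $\Lambda(0)=1-h\ell_0+O(h^2)$. This gives the first claim.

The substitution $(h,t)\mapsto(-h,1-t)$ preserves $\chi$, $\sigma$, $q$, $\cT$ and $h^{-1}\partial_t$. So $\Lambda(1-t;-h)$ also solves the first two equations of \eqref{adj}. Right multiplication by a constant preserves solutions, so uniqueness gives $\Lambda(1-t;-h)=\Lambda(t;h)\Lambda(0;-h)$. At $t=0$ this reads $\Lambda(0;h)\Lambda(0;-h)=1$, which implies the second claim.

For $\delta=0$ we have $\chi=1$, $\sigma=Y$ and $q=\varrho Y/4$, where $\varrho=t(1-t)$. Put $\zeta=1-2t$ and $g=(\gamma+1)/\kappa$. Inverting $\cT$ to second order, and using $\partial_t\Lambda=h\ell_0\Lambda+O(h^2)$, gives
\[
\partial_t\Lambda=\Big\{h\ell_0-h^2g\zeta\ell_0+h^3\Big(\Big(g^2\zeta^2-\frac{2g\varrho}\kappa\Big)\ell_0-\frac\varrho\kappa\ell_0^2+\frac\varrho4\ell_1\Big)\Big\}\Lambda+O(h^4).
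\]
The integrals of $\zeta$, $\zeta^2$, $\varrho$ over $(0,1)$ are $0$, $\frac13$, $\frac16$. Hence
\[
\Lambda(0)=e^{-h\ell_0}-h^3\Big(\frac{\gamma(\gamma+1)}{3\kappa^2}\ell_0-\frac{\ell_0^2}{6\kappa}+\frac{\ell_1}{24}\Big)+O(h^4).
\]
Insert this in \eqref{defA}, and use $\log\frac{1+h/2}{1-h/2}=h+\frac{h^3}{12}+O(h^5)$ and $4\gamma(\gamma+1)-\kappa^2=a(a+2-\beta)-\beta$.
\end{proof}

Now put $h_\pm=h/(1\pm h/2)=1/(\mu\pm\frac12)$, and consider the equation
\begin{equation}\label{rec}
\cD(h_+,\delta)=\cD(h_-,\delta)\,\cA(h,\delta),\qquad\cD(0,\delta)=1 .
\end{equation}
Since $h_+^j-h_-^j=-jh^{j+1}+\cdots$ and $\cA=1+O(h^2)$, the terms of order $h^{j+1}$ determine the $j$th coefficient of $\cD$ from the earlier ones. So \eqref{rec} has a unique formal solution, with coefficients polynomial in $\delta$. By Lemma \ref{L5}, $\cD(-h,\delta)$ solves the same equation. Therefore
\begin{equation}\label{even}
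\cD(-h,\delta)=\cD(h,\delta),\qquad\cD(h,0)=1+h^2D_1+O(h^4).
\end{equation}

\subsection{A single step}
We write $\sim$ for an asymptotic series in $\cS$. This means that truncation after order $h^K$ leaves an error $O(h^{K+1})$ in every norm, uniformly in $N$ and $b$.

\begin{proposition}\label{P6}
Let $p_+$ and $p_-$ be the measures $p$ for $\mathrm J(N,b)$ and for its neighbour. In both cases (I) and (II),
\[
p_+\sim\cA(h,\delta)^*p_- .
\]
\end{proposition}

\begin{proof}
Let $\hat p_\pm$ and $F_f$ be defined using the $Y_i$ in place of the scaled eigenvalues. By Proposition \ref{P2} the $\hat p_\pm$ are bounded in $\cS$. By \eqref{defA} and Taylor expansion of the dilations, it suffices to prove $\hat p_+\sim\Lambda(0)^*\hat p_-$. Let $\Lambda^K$ and $M^K$ be the truncations after $h^K$, and put
\[
\Delta=\hat p_+-\Lambda^K(0)^*\hat p_-,\qquad R=h^{-1/4}.
\]

\emph{Step 1: a weak estimate.} We show that for $f\in C_c^\infty(\mathbb R^m)$ supported in $s_m\le R$,
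\begin{equation}\label{weak}
|\langle\Delta,f\rangle|\le Ch^{K/2-m}\|f\|_{C^{K+1}},
\end{equation}
where the derivatives are taken in $y$.

We have $\sigma\otimes\Lambda^K-\cT M^K=\sum_Pe_P(t,Y)\otimes P$, summed over words of weight at most $K$. Each $e_P$ is analytic in the complex disc $|Y|\le2R$ and vanishes at $Y=0$. The weight bounds, and Taylor's theorem for $\sigma/Y$ and $1/\chi$ as functions of $h\delta Y$, give $|e_P|\le CR(hR)^{K+1}$ on this disc.

There we also have $\cT=(h/\kappa)t(1-t)\partial_t+\tau(t,Y)$, with $\operatorname{Re}\tau\ge\frac12$. So $\cT u_P=e_P$ has the solution
\[
u_P(t,Y)=\int_0^t\exp\Big(-\int_{t'}^t\frac{\kappa\,\tau(t'',Y)\,dt''}{h\,t''(1-t'')}\Big)\frac{\kappa\,e_P(t',Y)\,dt'}{h\,t'(1-t')} .
\]
It is analytic in $Y$, vanishes at $Y=0$, and satisfies $|u_P|\le2\sup|e_P|$.

Set $\tilde M=M^K+\sum_Pu_P\otimes P$. Then $\cT\tilde M=\sigma\otimes\Lambda^K$ exactly, and \eqref{adj} gives
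\[
\partial_t\Lambda^K-h[\tilde M/\chi]=\sum_P\ell_{v_P}P .
\]
Here $v_P$ is analytic in $Y$, vanishes at $0$, and is $O(R(hR)^K)$ on the disc. By Cauchy's estimate its Lipschitz constant on $[0,R]$ is $O((hR)^K)$. Thus \eqref{ell} gives
\begin{equation}\label{res}
|\ell_{v_P}Pf|\le C(hR)^KR^K\|f\|_{C^{K+1}}=Ch^{K/2}\|f\|_{C^{K+1}} .
\end{equation}

Let $\tilde M_i$ be obtained from $\tilde M$ by replacing each $v\otimes P$ with $v(Y_i)\partial_{Y_i}F_{Pf}$. Note that $\sum_iv(Y_i)\partial_{Y_i}F_{Pf}=F_{\ell_vPf}$. Define
\[
\Psi(t)=\E\Big[\phi\,F_{\Lambda^Kf}+\frac h\kappa t(1-t)\sum_i\psi_i\tilde M_i\Big].
\]
Differentiate using \eqref{f1} and \eqref{f2}. The coefficient of $\psi_i$ is the expression corresponding to $\cT\tilde M-\sigma\otimes\Lambda^K$, which is zero. What remains is
\[
\Psi'(t)=\sum_P\E\big[\phi\,F_{\ell_{v_P}Pf}\big].
\]
We have $\phi\ge0$, $\E\phi=1$, $|F_g|\le N^m\sup|g|$ and $N\le C/h$. So by \eqref{res}, $|\Psi'|$ is bounded by the right side of \eqref{weak}.

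As $t\to1$, $\Psi(t)\to\langle\hat p_+,f\rangle$. For $t\to0$, keep $N$, $b$ and $f$ fixed. The $\tilde M_i$ are bounded and vanish unless $Y_i\le R$. Hence the second term of $\Psi$ is at most a constant times $\E[G_t(1-\bar x)]$, which tends to zero by Proposition \ref{P4}. By the same proposition the first term tends to $\langle\hat p_-,\Lambda^K(0)f\rangle$, since a point at $x_N=1$ does not contribute to $F$. This proves \eqref{weak}.

\emph{Step 2: passage to the norms of $\cS$.} Fix $r$ and $|\alpha|\le r$. Let $\vartheta$ be a smooth cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put
\[
\tilde\Delta=\vartheta(s_m/R)\,\omega_r(s_m)\,\partial_y^\alpha\Delta .
\]
As $\Delta$ is bounded in $\cS$, the part removed by the cutoff has $L^1$ norm $O(R^{-K})$, and $\tilde\Delta$ is bounded in $W^{K,1}(\mathbb R^m)$.

Take a smooth compactly supported mollifier $\eta$ of width $h^{1/4}$, with unit integral and vanishing moments of orders $1,\dots,K-1$. Then $\|\tilde\Delta-\eta*\tilde\Delta\|_{L^1}=O(h^{K/4})$. To bound $\|\eta*\tilde\Delta\|_{L^1}$, pair it with a compactly supported function bounded by one. Move $\eta$, the cutoff, the weight and $\partial_y^\alpha$ onto that function, and apply \eqref{weak}. This gives
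\[
\|\eta*\tilde\Delta\|_{L^1}\le Ch^{K/2-m}R^rh^{-(K+1+r)/4}.
\]
Altogether $\|\Delta\|_r=O(h^{K/4-m-r-1})$. Here $K$ is arbitrary, and each term $h^j\Lambda_j(0)^*\hat p_-$ is $O(h^j)$ in $\cS$. The asymptotic series follows.
\end{proof}

\subsection{Summing the steps}

\begin{theorem}\label{T}
Let $\beta>0$ and $a>-1$. There are operators $D_{ij}\in\cU$ $(i,j\ge0)$, depending only on $a$ and $\beta$, with the following property. For each $m\ge1$ and $\xi\in[0,1]$ there is $p_\infty\in\cS$ such that, for all $J\ge0$, $r\ge1$ and $b_0>-1$,
\begin{equation}\label{thm}
\Big\|p(\nu,\tn)-\sum_{i+j\le J}\nu^{-2i}\tn^{-2j}D_{ij}^*p_\infty\Big\|_r\le C\nu^{-2J-2}
\end{equation}
for all large $N$, uniformly in $b_0\le b\le\infty$. The Laguerre ensemble is the case $1/\tn=0$.

We have $D_{00}=1$, and the other $D_{ij}$ have no constant term. Both $D_{10}$ and $D_{01}$ equal the operator $D_1$ of \eqref{D1}, and $D_{ij}^*p_\infty=D_{ji}^*p_\infty$ for all $i,j$.
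\end{theorem}

\begin{proof}
Fix $K$, and let $\mathcal E(h,\delta)$ be the truncation of $\cD(h,\delta)^{-1}$ after $h^K$. By \eqref{rec} and case (II) of Proposition \ref{P6}, the quantity $\mathcal E(1/\tn,1/\nu)^*p(\nu,\tn)$ changes by $O(\tn^{-K-1})$ in $\cS$ when $\tn$ increases by one. These increments are summable. So $p(\nu,\tn+n)$ converges in $\cS$ as $n\to\infty$, and by \eqref{gap} its limit is the Laguerre measure $p(\nu,\infty)$. The sum of the increments is $O(\tn^{-K})$. Applying the truncation of $\cD^*$, and recalling that $K$ is arbitrary, we obtain
\begin{equation}\label{s1}
p(\nu,\tn)\sim\cD(1/\tn,1/\nu)^*p(\nu,\infty).
\end{equation}
This is a series in $1/\tn$, uniform in $N$.

We may now let $\tn\to\infty$ in case (I) of Proposition \ref{P6}, which gives
\[
p(\nu,\infty)\sim\cA\big(1/(\nu-\tfrac12),0\big)^*p(\nu-1,\infty).
\]
The same summation shows that $p(\nu,\infty)$ has a limit $p_\infty$ in $\cS$, and that
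\begin{equation}\label{s2}
p(\nu,\infty)\sim\cD(1/\nu,0)^*p_\infty .
\end{equation}
Define the double series
\begin{equation}\label{dbl}
\mathbf p(h,\delta)=\cD(\delta,h)^*\,\cD(h,0)^*p_\infty .
\end{equation}
Since $1/\tn\le2/\nu$, equations \eqref{s1} and \eqref{s2} show that $p(\nu,\tn)$ differs by $O(\nu^{-K-1})$ from the truncation of $\mathbf p(1/\nu,1/\tn)$ at total degree $K$. By \eqref{even}, $\mathbf p$ is even in $\delta$.

To see that it is also even in $h$, insert this expansion in case (I) of Proposition \ref{P6} with $b$ finite. As $N\to\infty$, the ratio $\delta/h$ can be held at any value in $(0,1)$ by the choice of $b$. We may therefore equate coefficients, and find
\[
\mathbf p(h_+,\delta)=\cA(h,\delta)^*\mathbf p(h_-,\delta).
\]
As with \eqref{rec}, this equation determines $\mathbf p$ from $\mathbf p(0,\delta)$, which equals $\cD(\delta,0)^*p_\infty$ by \eqref{dbl}. Hence
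\[
\mathbf p(h,\delta)=\cD(h,\delta)^*\cD(\delta,0)^*p_\infty=\mathbf p(\delta,h).
\]
So $\mathbf p$ is symmetric, and is even in each variable.

Let $D_{ij}$ be the coefficient of $h^{2i}\delta^{2j}$ in $\cD(h,0)\cD(\delta,h)$. Taking $K=2J+1$ gives \eqref{thm}. The values of $D_{10}$ and $D_{01}$ follow from \eqref{even}. Setting every $\ell_n$ to zero turns $\Lambda$, $\cA$ and $\cD$ into $1$, which gives the claim on constant terms.
\end{proof}

Each $D_{ij}$ is obtained from \eqref{adj} and \eqref{rec} by finitely many operations on polynomials. The existence of the limit was not assumed. For $\xi=1$, $p_\infty$ is necessarily the law found in \cite{RR09}.

\section{Gap probabilities and the spectral density}\label{S5}

\subsection{The Laguerre case}
Taking the marginal in $s_m$ commutes with each $\ell_n^*$. For $m=1$ we have
\[
\int_0^s\ell_n^*p=-s^{n+1}\frac d{ds}\int_0^sp .
\]
So on distribution functions $D_{j0}^*$ acts as a differential operator $Q_j$ with polynomial coefficients, which annihilates constants for $j\ge1$. Substituting $\ell_n^*\mapsto-s^{n+1}d/ds$ in \eqref{D1} gives \eqref{Q1}. Also $E_N(s/4\nu;\xi)=1-\xi\int_0^sp$ when $m=1$. Theorem \ref{T} thus has the following consequence.

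\begin{corollary}\label{C8}
For all $\beta>0$, $a>-1$ and $0<\xi\le1$, the expansion \eqref{main} holds uniformly in $s>0$, with $Q_1$ given by \eqref{Q1}. The same expansion, with the same $Q_j$, holds
\begin{itemize}
\item for $\mathbb P(4\nu x_k\le s)$ with $k$ fixed, uniformly in $s>0$;
\item for the mean number of eigenvalues in $(0,s/4\nu)$, uniformly for bounded $s$.
\end{itemize}
The operator $s\,d/ds$ may be applied to each of these expansions any number of times.
\end{corollary}

In particular, if $\rho_N$ is the spectral density and $\rho$ is its hard edge limit, then for every $\beta>0$ and $s>0$
\begin{equation}\label{dens}
\frac1{4\nu}\rho_N\Big(\frac s{4\nu}\Big)=\rho(s)-\frac1{\nu^2}\frac d{ds}\Big(\frac{s^2\rho'(s)}{6\beta}+\Big(\frac s{48}+\frac{a(a+2-\beta)}{6\beta^2}\Big)s\rho(s)\Big)+O(\nu^{-4}).
\end{equation}

\begin{remark}
The known cases provide checks. For $a=0$ we have $E_N(s/4N;1)=e^{-\beta s/8}$ exactly, and $Q_1$ annihilates this function. For $a=1$, applying $Q_1$ to $e^{-\beta s/8}{}_0F_1(2/\beta;s/4)$ reproduces the correction in \cite[\S3.3]{FT19}. For $\beta=2$ we have $(s\rho)'=\frac14J_a^2$, and the coefficient of $\nu^{-2}$ in \eqref{dens} becomes
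\[
-\tfrac1{192}\big((2s+a^2)J_a^2+4\sqrt s\,J_aJ_a'+sJ_a'^2\big),
\]
with the Bessel functions evaluated at $\sqrt s$. This agrees with \cite[\S2.1]{FT19}.
\end{remark}

\subsection{Optimality of the rate}
Let $H_k$ be the limiting distribution function of $4\nu x_k$ in the Laguerre ensemble.

\begin{proposition}
For any sequence of scales $L_N>0$, put
\[
d_{N,k}=\sup_s|\mathbb P(L_Nx_k\le s)-H_k(s)| .
\]
If $a\ne0$, then $\liminf N^2d_{N,1}>0$. If $a=0$, then $\liminf N^2(d_{N,1}+d_{N,2})>0$.
\end{proposition}

\begin{proof}
Suppose that $d_{N,k}=o(N^{-2})$ along a subsequence, and write $L_N=4\nu e^{-\tau_N}$. By Corollary \ref{C8}, uniformly in $s$,
\[
H_k(e^{\tau_N}s)-H_k(s)+\nu^{-2}(Q_1H_k)(e^{\tau_N}s)=o(\nu^{-2}).
\]
Since $H_k$ is a smooth distribution function on $(0,\infty)$, this forces $\tau_N\to0$, and then $\tau_N=O(\nu^{-2})$. Along a further subsequence $\nu^2\tau_N\to\tau$, and so $Q_1H_k+\tau sH_k'=0$. By \eqref{Q1},
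\begin{equation}\label{gam}
H_k'(s)=Cs^\theta e^{-\beta s/8},\qquad\theta=6\beta\tau-a(a+2-\beta)/\beta .
\end{equation}

On the other hand, shifting all the variables in \eqref{lag} shows that
\[
\mathbb P(X_1>s)=e^{-\beta Ns/8\nu}\,\E\prod_{j=1}^N(1+s/X_j)^a .
\]
For every $n\le N$, the product is at least $(s/X_n)^{an}$ if $a>0$, and at most $(X_n/s)^{|a|n}$ if $a<0$. The moments of $X_n$ are bounded in $N$ by Theorem \ref{T}. So for $a\ne0$, the function $e^{\beta s/8}(1-H_1(s))$ grows or decays faster than every power of $s$. This contradicts \eqref{gam} with $k=1$.

If $a=0$ and both distances are $o(N^{-2})$, then $H_1=1-e^{-\beta s/8}$ forces $\theta=0$. Now \eqref{gam} gives $H_2=H_1$. This is impossible, because $s_1<s_2$ almost surely under $p_\infty$.
\end{proof}

\subsection{The Jacobi case}
Fix $b>-1$. The parameter \eqref{Nprime} is $N'=(\nu+\tn)/2$. Let $E_N^{\rm J}(s;\xi)$ be the thinned gap probability of $(0,s)$ in $\mathrm J(N,b)$.

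\begin{corollary}
Let $\beta>0$, $a,b>-1$ and $0<\xi\le1$. Uniformly for bounded $s$, $E^{\rm J}_N(s/4N'^2;\xi)$ has a complete asymptotic expansion in even powers of $1/N'$. Each coefficient is a differential operator with polynomial coefficients applied to $E=E^{\rm hard}(s;\xi)$, and
\begin{equation}\label{jac}
E_N^{\rm J}\Big(\frac s{4N'^2};\xi\Big)=E+\frac1{N'^2}\Big(-\frac{s^2E''}{3\beta}+\Big(\frac s{12}-\frac{\hat b^2}4-\frac{a(a+2-\beta)}{3\beta^2}\Big)sE'\Big)+O(N'^{-4}).
\end{equation}
The correlation functions in the variables $4N'^2x_j$ also expand in even powers of $1/N'$, uniformly on compact sets of distinct positive points.
\end{corollary}

\begin{proof}
We have $\nu=N'-\hat b/2$ and $\tn=N'+\hat b/2$. So $N'\mapsto-N'$ sends $(\nu,\tn)$ to $(-\tn,-\nu)$, which preserves the series in \eqref{thm}. The point $x=s/4N'^2$ corresponds to
\[
X=-(4N'^2-\hat b^2)\log\Big(1-\frac s{4N'^2}\Big)=s\Big(1+\frac{s/8-\hat b^2/4}{N'^2}+\cdots\Big),
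\]
which is also even in $N'$. Substitute this in \eqref{thm} and apply Taylor's theorem in $\log s$. The coefficient of $N'^{-2}$ in the gap probability is $2Q_1E+(s/8-\hat b^2/4)sE'$, which is the expression in \eqref{jac}.
\end{proof}

Equation \eqref{jac} is a differential relation of the form conjectured for general $\beta$ in \cite[Eq.~(5.27)]{FRS26b}. For $a=0$ and $\xi=1$ its correction term reduces to $\frac\beta{32}(\hat b^2s-\frac12s^2)e^{-\beta s/8}$, the exact result used there as a test.

\section{Concluding remarks}

The parameters $\nu$ and $\tn$ enter Theorem \ref{T} symmetrically. In the variable $-4\nu\tn\log(1-x)$ the leading correction is $(\nu^{-2}+\tn^{-2})D_1^*p_\infty$, so the Laguerre and Jacobi ensembles share a single correction term. This makes precise, for these two families, the weak universality proposed in \cite{FT19}.

The series are asymptotic, and we make no claim that they converge. The parameters $a$ and $\beta$ are held fixed, so the transition to the soft edge is not covered. The exact equations of Section \ref{S3} rely on the classical weights. We do not treat general potentials, for which complete expansions at $\beta=2$ are given in \cite{LMZ26}.

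\end{document}
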